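\documentclass[a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Fail}{\mathfrak{F}}
\newcommand{\Sh}{\mathfrak{S}}
\newcommand{\Xb}{\bar X}
\newcommand{\Ib}{\bar I}

\begin{document}

\title{\bfseries An equal-area criterion for the survival of\\
locally regulated populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interacting locally regulated diffusions on $\Z^d$ with general
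density dependence in the growth rate and in the branching rate.
For symmetric and sufficiently wide migration, we obtain an explicit
criterion which decides both local and global extinction, apart from
borderline cases. It is an equal-area rule, and in general it differs from
the criteria for the Virgin Island Model and for the mean field model.
Under a nondegeneracy condition, we also prove complete convergence and
identify which of the mean field equilibria the spatial system selects.
\end{abstract}

\noindent{\footnotesize{\it AMS subject classifications} 60K35, 92D25}

\section{Introduction}

We ask when a spatial population with local regulation dies out.
The population size $X_t(i)$ on island $i\in\Z^d$ solves
\begin{equation}\label{eq:X}
  dX_t(i)=\bigl[I_t(i)-X_t(i)+h(X_t(i))\bigr]dt+\sqrt{2g(X_t(i))}\,dB_t(i),
  \qquad I_t:=m*X_t .
\end{equation}
Here the $B(i)$ are independent standard Brownian motions, the migration
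kernel $m$ is a probability measure on $\Z^d$, and time is scaled so that the
migration rate is one. We call $I_t(i)$ the \emph{input} of island $i$.

The known explicit extinction criteria come from comparison with models in
which mass spreads as fast as possible. For concave $h$, Hutzenthaler and
Wakolbinger~\cite{HW07} compare~\eqref{eq:X} with the mean field model, in
which $I_t(i)$ is replaced by $\E X_t(i)$. Hutzenthaler~\cite{H09} introduced
the Virgin Island Model, in which each emigrant founds a new island, and
showed that it survives precisely if
\begin{equation}\label{eq:VIM}
  \int_0^\infty\frac{y}{g(y)}
  \exp\Bigl(\int_0^y\frac{-x+h(x)}{g(x)}\,dx\Bigr)dy>1 .
\end{equation}
This model dominates~\eqref{eq:X} for subadditive $h$ under further conditions
on the coefficients, see~\cite{H12}. The question raised at the beginning
of~\cite{H09}, however, concerns general $h$ and $g$. Then spreading out need
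not be advantageous, for instance because individuals reproduce badly at low
density (Allee effect), and the comparison arguments break down.

We answer this question for wide symmetric migration. An island with constant
input $\theta>0$ has the equilibrium distribution
\begin{equation}\label{eq:Gamma}
  \Gamma_\theta(dy):=\frac{\mathrm{const}}{g(y)}
  \exp\Bigl(\int_1^y\frac{\theta-x+h(x)}{g(x)}\,dx\Bigr)dy,\qquad y>0 .
\end{equation}
Let $\Gamma_0:=\delta_0$ and define
\begin{equation}\label{eq:U}
  \Phi(\theta):=\int y\,\Gamma_\theta(dy),\qquad
  U(\theta):=\int_0^\theta\bigl(\Phi(v)-v\bigr)dv,\qquad\theta\geq0 .
\end{equation}
The fixed points of $\Phi$ correspond to the equilibria of the mean field
model, and the left-hand side of~\eqref{eq:VIM} turns out to be $\Phi'(0)$.
The spatial system is governed by the global maximum of $U$.
Theorem~\ref{t:criterion} shows that, borderline cases aside, the population
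survives if and only if
\begin{equation}\label{eq:criterion}
  U(\theta)>0\quad\text{for some }\theta>0 .
\end{equation}
This holds for local survival and for survival of the total mass, in every
dimension, and for each fixed kernel which is wide enough.
Theorem~\ref{t:complete} describes the surviving population. The mean field
model may have many stable equilibria. If the maximizer $\theta_*$ of $U$ is
unique and nondegenerate, then the spatial system has exactly one equilibrium
which does not charge the empty state, and this equilibrium is close to the
product measure with marginal $\Gamma_{\theta_*}$. Conditioned on survival,
the process converges to it from every initial state. In~\cite{HW07},
convergence was obtained for logistic $h$ and linear $g$ by means of a
self-duality.

Here is the intuition behind~\eqref{eq:criterion}. The input is an average over
many islands and is thus nearly deterministic. If the input profile $\psi$ is
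kept fixed for a while, then the islands respond with the new profile
$m*\Phi(\psi)$. Somewhere on the lattice, the noise creates a large region at
any prescribed density. So neither the stability of the empty state nor the
existence of a populated mean field equilibrium is decisive. What matters is
the direction in which the boundary between two such regions moves. For
symmetric $m$, this direction is determined by $U$.

Equal-area rules have a long history. For equilibrium systems with long range
interaction, the rule is due to Lebowitz and Penrose (1966)~\cite{LP66}.
System~\eqref{eq:X} has no comparable Gibbs structure.
Durrett and Neuhauser (1994)~\cite{DN94} transfer the motion of
reaction-diffusion fronts to particle systems with fast stirring by a block
construction, and we follow this strategy. The closest results for long range
dispersal that we know of concern particular models with sexual reproduction,
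see Neuhauser (1994)~\cite{N94} and Foxall and Lanchier~\cite{FL15}.
For deterministic recursions such as $\psi\mapsto m*\Phi(\psi)$, the area rule
is known, see Wang, Kot and Neubert (2002)~\cite{WKN02}. In coding theory it
is called threshold saturation~\cite{KRU15,YJNP14}.
Etheridge (2004)~\cite{E04} proves survival of logistic Feller diffusions with
large capacity by comparison with oriented percolation.
Birkner and Depperschmidt (2007)~\cite{BD07} combine such a comparison with a
contraction to obtain complete convergence for a logistic model in discrete
time, and we use the same combination. A particular difficulty
with~\eqref{eq:X} is that migration spreads mass instantaneously. A block
argument can therefore rely neither on empty regions nor on regions in which
two solutions agree.

\section{Main results}

We write the coefficients in terms of the growth rate $r$ and the branching
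rate $\beta$ per unit mass. No shape is prescribed for them on bounded
intervals.

\begin{assumption}\label{a:hg}
We have $h(x)=x\,r(x)$ and $g(x)=x\,\beta(x)$ with locally Lipschitz
continuous functions $r,\beta$ on $[0,\infty)$. There are constants
$\beta_0,\beta_1,\alpha,c>0$ such that $\beta_0\leq\beta\leq\beta_1$ and such
that, outside a compact set, $r$ is nonincreasing and $r(x)\leq-cx^\alpha$.
\end{assumption}

\begin{assumption}\label{a:m}
The kernel satisfies $m(j)=m(-j)$ for all $j$. Its support is finite and
generates $\Z^d$.
\end{assumption}

Both assumptions are in force throughout. Let $|\cdot|$ be the Euclidean norm,
and let $L$ be the smallest integer $L\geq2$ with $m\{|j|\leq L\}=1$. The
largest mass of a slab of width one is
\[
  \omega:=\sup\bigl\{m\{j\colon a\leq e\cdot j\leq a+1\}\colon
  a\in\R,\ e\in\R^d,\ |e|=1\bigr\}.
\]
We call $m$ \emph{$\eps$-wide} if $\omega\log L\leq\eps$. The usual spread-out
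kernels, for which $\max m=O(L^{-d})$, satisfy $\omega=O(1/L)$. Much sparser
kernels are admitted as well, and no limiting shape is required.

Let $\sigma:=\sum_{n\geq1}2^{-n}m^{*n}$. The state space consists of all
$x\in[0,\infty)^{\Z^d}$ with $\sum_i\sigma(i)x(i)<\infty$. We use the
following facts from~\cite{HW07} (Proposition~2.1, Lemmas~3.3 and~3.4,
Theorem~2 and its proof). Equation~\eqref{eq:X} has a unique strong solution,
which is nondecreasing in the initial state and in $h$. The solutions started
from the constants $n$ increase, as $n\to\infty$, to the \emph{maximal process}
$\Xb$. This process solves~\eqref{eq:X} for $t>0$ and dominates every solution
with the same Brownian motions. Its mean is finite for $t>0$, and its law
decreases stochastically to the \emph{upper invariant measure} $\bar\nu$.

Local extinction means $\bar\nu=\delta_0$. For global extinction, write
$\|x\|:=\sum_ix(i)$ for the total mass and let
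$\Ext:=\{X_t=0\text{ for some }t\geq0\}$.

\begin{theorem}\label{t:criterion}
There exists $\eps=\eps(d,h,g)>0$ such that the following holds for every
$\eps$-wide kernel.
\begin{itemize}
\item[(i)] If $U(\theta)>0$ for some $\theta>0$, then $\bar\nu\neq\delta_0$,
and $\P^x(\Ext)<1$ for all $x\neq0$.
\item[(ii)] If $U(\theta)<0$ for all $\theta>0$ and $\Phi'(0)<1$, then
$\bar\nu=\delta_0$, and $\P^x(\Ext)=1$ whenever $\|x\|<\infty$.
\end{itemize}
\end{theorem}

We will see that $U(\theta)\to-\infty$ as $\theta\to\infty$. Every maximizer
$\theta_*$ of $U$ satisfies $\Phi(\theta_*)=\theta_*$ and
$\Phi'(\theta_*)\leq1$. So part~(ii) is the case in which zero is the only
maximizer and is nondegenerate. The next theorem treats a positive maximizer.

\begin{theorem}\label{t:complete}
Suppose that $U$ has a unique maximizer $\theta_*$, that $\theta_*>0$ and that
$\Phi'(\theta_*)<1$. Then there exists $\eps=\eps(d,h,g)>0$ such that, for
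every $\eps$-wide kernel and every initial state $x$,
\begin{equation}\label{eq:complete}
  \mathcal{L}^x(X_t)\xrightarrow{\,w\,}
  \P^x(\Ext)\,\delta_0+\bigl(1-\P^x(\Ext)\bigr)\bar\nu\qquad\text{as }t\to\infty .
\end{equation}
Furthermore, $\bar\nu$ converges weakly to $\Gamma_{\theta_*}^{\otimes\Z^d}$
along every sequence of kernels with $\omega\log L\to0$. Both limits refer to
the product topology.
\end{theorem}

If the growth rate is varied, then Theorem~\ref{t:criterion} leaves out only
one parameter value. Replace $h(x)$ by $h(x)+\lambda x$, $\lambda\in\R$, and
write $\Phi_\lambda$ and $U_\lambda$ for the functions in~\eqref{eq:U}.
By monotonicity, there are critical values $\lambda_{\rm loc}(m)$ for local
survival and $\lambda_{\rm glob}(m)$ for survival from finite total mass.

\begin{corollary}\label{c:threshold}
The number $\lambda_*:=\inf\{\lambda\colon\max U_\lambda>0\}$ is finite.
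Part~(i) of Theorem~\ref{t:criterion} applies for all $\lambda>\lambda_*$, and
part~(ii) applies for all $\lambda<\lambda_*$. Consequently,
$\lambda_{\rm loc}(m)$ and $\lambda_{\rm glob}(m)$ both converge to
$\lambda_*$ as $\omega\log L\to0$.
\end{corollary}

\begin{remark}\upshape
The three criteria are indeed different. Consider $g(x)=\beta x$ with a
constant $\beta$ and the drift $h(x)=x(\lambda+x-x^2)$ with $-2/9<\lambda<0$.
As $\beta\to0$, the integral in~\eqref{eq:VIM} tends to $1/(1-\lambda)<1$.
By Laplace's method, $\Phi(\theta)$ tends to the unique solution $y$ of
$y-h(y)=\theta$. Hence $U(\theta)\to\int_0^yh(x)dx-h(y)^2/2$, which is
positive at the largest zero of $h$. For small $\beta$ and wide $m$, the
spatial system thus survives although the Virgin Island Model dies out.

Fix such a $\beta$. Then $U_{\lambda_*}$ is negative near zero and, by
continuity in $\lambda$, vanishes at a positive point. So
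$\Phi_\lambda(\theta)>\theta$ for some $\theta$ if $\lambda$ is slightly below
$\lambda_*$. For these $\lambda$, the mean field model has a nontrivial
equilibrium although the spatial system with wide migration dies out.
\end{remark}

Our results do not cover the value $\lambda_*$ itself or short range
migration, and they do not determine the order of the phase transition for a
fixed kernel.

\section{Outline}

Section~\ref{s:island} collects estimates for single islands and a priori
bounds. In Section~\ref{s:fronts} we use the area condition to construct
expanding deterministic input profiles. Section~\ref{s:percolation} contains
two percolation lemmas and does not depend on the other sections. In
Section~\ref{s:blocks} we show that the input follows the profiles, so that it
is close to the maximizer of $U$ outside a sparse set. This gives survival.
For extinction and for complete convergence, we prove in
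Section~\ref{s:contraction} that the difference of two solutions contracts
outside the sparse set, and that the set is too sparse to compensate for this.
The main results are deduced in Section~\ref{s:proofs}.

The constants $c,C\in(0,\infty)$ may change from line to line and never depend
on $m$. We fix $K\geq1$ with $h(x)-h(y)\leq K(x-y)$ for all $x\geq y\geq0$.
Note that $\max m\leq\omega$ and $\omega\geq1/(2L)$. In particular, $L$ is
large if $\eps$ is small. We write $\Ib_t:=m*\Xb_t$ and denote the Brownian
filtration by $(\F_t)_{t\geq0}$.

\section{Single islands and a priori bounds}\label{s:island}

Let $f_\theta(x):=\theta-x+h(x)$. The following function measures the response
of an island to additional mass. It will give the distance in which solutions
contract.

\begin{lemma}\label{l:u}
For every $\theta\geq0$, the function
\[
  u_\theta(x):=\int_x^\infty\frac{y-\Phi(\theta)}{g(y)}
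  \exp\Bigl(\int_x^y\frac{f_\theta(z)}{g(z)}\,dz\Bigr)dy,\qquad x>0,
\]
is positive, bounded and Lipschitz continuous, and it satisfies
\begin{equation}\label{eq:poisson}
  g(x)u_\theta'(x)+f_\theta(x)u_\theta(x)=\Phi(\theta)-x .
\end{equation}
Extend $u_\theta$ continuously to zero. Then $\Phi$ is increasing and
differentiable with $\Phi'(\theta)=\int u_\theta\,d\Gamma_\theta$. In
particular, $\Phi'(0)$ is the integral in~\eqref{eq:VIM}. Moreover,
$\Phi(\theta)=\theta+\int h\,d\Gamma_\theta$, and $\Phi(\theta)/\theta\to0$ as
$\theta\to\infty$.
\end{lemma}

\begin{proof}
We drop the index $\theta$. Differentiation gives~\eqref{eq:poisson}.
Positivity is clear for $\theta=0$. For $\theta>0$ it follows from
$\int(y-\Phi(\theta))\Gamma_\theta(dy)=0$.

The function $-f(y)/y$ is positive and nondecreasing for large $y$. Hence, for
large $x$,
\[
  u(x)\leq\frac{x}{|f(x)|}\int_x^\infty\frac{|f(y)|}{g(y)}
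  \exp\Bigl(\int_x^y\frac fg\Bigr)dy=\frac{x}{|f(x)|}.
\]
So $u$ is bounded near infinity, and~\eqref{eq:poisson} yields
$|g(x)u'(x)|\leq x$ there.

If $\theta=0$, then $f/g$ and $y/g(y)$ are bounded near zero, and so are $u$
and $u'$. If $\theta>0$, then
$\int_0^x\frac{f(y)}{g(y)}\exp(-\int_y^x\frac fg)\,dy=1$. With
$a:=\Phi(\theta)/\theta$ we get
\[
  u(x)-a=\int_0^x\frac{\Phi(\theta)-y-af(y)}{g(y)}
  \exp\Bigl(-\int_y^x\frac fg\Bigr)dy=O(x)\qquad\text{as }x\to0,
\]
because the numerator is $O(y)$ and $f(0)>0$. Now~\eqref{eq:poisson} gives
$gu'=O(x)$. Thus $u$ and $u'$ are bounded on $(0,\infty)$.

Integration by parts shows $\int(gv'+f_{\theta'}v)\,d\Gamma_{\theta'}=0$ for
$v=u_\theta$ and for $v=1$. The first choice yields
\[
  \Phi(\theta')-\Phi(\theta)=(\theta'-\theta)\int u_\theta\,d\Gamma_{\theta'} .
\]
In particular $\Phi(0+)=0$, so $\theta'\mapsto\Gamma_{\theta'}$ is weakly
continuous on $[0,\infty)$, and the formula for $\Phi'$ follows. The second
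choice yields $\Phi(\theta)=\theta+\int h\,d\Gamma_\theta$. Since
$h(x)\leq Cx-cx^{1+\alpha}$, Jensen's inequality implies
$c\,\Phi(\theta)^{1+\alpha}\leq\theta+C\Phi(\theta)$.
\end{proof}

The population sizes are unbounded. We control them with the next lemma, which
is uniform in the initial values.

\begin{lemma}\label{l:down}
Let $K_0\geq1$ and $\lambda\geq\lambda_0>0$. Let $Z^1,\dots,Z^k$ be nonnegative
It\^o processes on $[0,2]$. Suppose that, for each $l$, the drift of $Z^l$ is at
most $K_0-(Z^l)^{1+\alpha}/K_0-Z^l$, and that the covariation rates satisfy
$q_{ll'}\geq0$ and $\sum_{l'}q_{ll'}\leq2Z^l/\lambda$. Then, for all
$y\geq y_0(K_0,\alpha,\lambda_0)$,
\[
  \P\Bigl(\max_{1\leq t\leq2}Z^l_t>y\text{ for all }l\Bigr)\leq e^{-\lambda yk/8}.
\]
\end{lemma}

\begin{proof}
Let $v(t):=y/2+K_1t^{-1/\alpha}$. If first $K_1$ and then $y_0$ are chosen
large, then $K_0-v'\leq(v/2)^{1+\alpha}/K_0$ on $(0,2]$ and $v\leq y$ on
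$[1,2]$. Let $E^l_t:=\exp(\lambda(Z^l_t-v(t)))$, stopped when it reaches one.
Note that $E_0^l=0$. Define $\zeta:=e^{-\lambda y/6}$ and
$\Pi:=\prod_l(\zeta+E^l)$. Let $a_l:=E^l/(\zeta+E^l)\leq1$ until $E^l$ is
stopped, and $a_l:=0$ afterwards. By It\^o's formula, the drift of $\Pi$ is at
most
\[
  \Pi\sum_{l}\lambda a_l\bigl(K_0-(Z^l)^{1+\alpha}/K_0-v'\bigr).
\]
The $l$-th summand is nonpositive if $Z^l\geq v/2$. Otherwise
$a_l\leq e^{-\lambda v/6}$, and the summand is at most
$\lambda v^{1+\alpha}e^{-\lambda v/6}\leq1$ for large $y_0$. Therefore
$\E\Pi_2\leq(e^2\zeta)^k\leq e^{-\lambda yk/8}$. On the event in question we
have $\Pi_2\geq1$.
\end{proof}

\begin{lemma}\label{l:apriori}
There is a constant $\Theta_0$, not depending on $m$, such that
\[
  \P\Bigl(\max_{t+1\leq s\leq t+2}\Ib_s(i_l)>\Theta\text{ for all }l\leq k
  \Bigm|\F_t\Bigr)\leq e^{-c\Theta k/\omega}
\]
for all $\Theta\geq\Theta_0$, all $t>0$ and all sites $i_1,\dots,i_k$ with
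$|i_l-i_{l'}|_\infty\geq L$ for $l\neq l'$. This remains true if a nonpositive
drift is added in~\eqref{eq:X}.
\end{lemma}

\begin{proof}
Let $Z^l:=\sigma*\Xb_{t+\cdot}(i_l)$. We have $\sigma*m\leq2\sigma$, so the
drift condition of Lemma~\ref{l:down} follows from Jensen's inequality.
As $m^{*n}\leq\omega$ vanishes outside $\{|j|\leq nL\}$,
\[
  \sum_{l'}\sigma(j-i_{l'})\leq\omega\sum_{n\geq1}2^{-n}(2n+1)^d=C\omega .
\]
Hence $\sum_{l'}q_{ll'}\leq C\omega Z^l$. Apply Lemma~\ref{l:down} with
$\lambda=c/\omega$ and use $m\leq2\sigma$.
\end{proof}

Next we introduce independent random variables which bound the islands from
above and from below. Let $Y^{\theta,y}$ solve
$dY=f_\theta(Y)dt+\sqrt{2g(Y)}\,dB$ with $Y_0=y$, and let $Y^{\theta,\infty}$
be the increasing limit as $y\to\infty$.

\begin{lemma}\label{l:Ypm}
Let $\Theta,\gamma>0$. There are an integer $\tau\geq2$ and a number $\delta$
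with $1/\delta\in\N$ such that
\[
  Y^-_\theta:=\min_{0\leq t\leq\delta}Y^{\theta,0}_{\tau-1+t}
  \qquad\text{and}\qquad
  Y^+_\theta:=\max_{0\leq t\leq\delta}Y^{\theta,\infty}_{\tau-1+t}
\]
satisfy $\E Y^-_\theta\geq\Phi(\theta)-\gamma/2$,
$\E Y^+_\theta\leq\Phi(\theta)+\gamma/2$ and $\E\exp(cY^+_\theta)\leq C$ for
all $\theta\in[0,\Theta]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:down} with $k=1$, the maximum of $Y^{\Theta,\infty}$ over
$[s,s+1]$ has an exponential moment which is bounded in $s\geq1$. For fixed
$\theta$, the laws of $Y_t^{\theta,0}$ and $Y_t^{\theta,\infty}$ converge to
$\Gamma_\theta$. Indeed, for $\theta>0$ the diffusion is recurrent with
normalized speed measure $\Gamma_\theta$, and for $\theta=0$ it is absorbed at
zero. By uniform integrability, the means converge to $\Phi(\theta)$. Choose
first $\tau$ large and then $\delta$ small to obtain the two inequalities with
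$\gamma/4$ for all $\theta$ in a finite grid. Monotonicity in $\theta$ and
continuity of $\Phi$ give the assertion if the grid is fine enough.
\end{proof}

For $j\in\Z^d$ and $s\in\delta\Z$, $s\geq\tau$, let $Y^\pm_\theta(j,s)$ be these
variables, built from the increments of $B(j)$ after time $s-\tau+1$. They are
independent for different $j$. The one-dimensional comparison theorem (Section
VI.1 in~\cite{IW}), applied until the input crosses the level $\theta$, shows
for $t\in[s,s+\delta]$ that
\begin{equation}\label{eq:sandwich}
\begin{split}
  I(j)\geq\theta\text{ on }[t-\tau,t]&\implies X_t(j)\geq Y^-_\theta(j,s),\\
  I(j)\leq\theta\text{ on }[t-\tau,t]&\implies X_t(j)\leq Y^+_\theta(j,s).
\end{split}
\end{equation}
The same holds for $\Xb$. Adding a nonnegative drift in~\eqref{eq:X} preserves
the first implication, and adding a nonpositive drift preserves the second.
We will combine~\eqref{eq:sandwich} with Bernstein's inequality. For
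independent $\xi_j\geq0$ with $\E e^{c\xi_j}\leq C$ and for fixed $a>0$, it
gives
\begin{equation}\label{eq:bernstein}
  \P\Bigl(\Bigl|\sum_jm(j)(\xi_j-\E\xi_j)\Bigr|>a\Bigr)\leq2e^{-c(a)/\omega}.
\end{equation}

The last lemma of this section says that small populations are likely to die
out. We write $\langle v,x\rangle:=\sum_iv(i)x(i)$.

\begin{lemma}\label{l:laplace}
Let $\|x\|<\infty$. Suppose that $v\colon[0,t]\times\Z^d\to[0,\infty)$ is
bounded, uniformly Lipschitz continuous in time, and satisfies
$-\partial_sv\geq m*v-v+Kv-\beta_0v^2$ almost everywhere. Then
$\E^xe^{-\langle v_t,X_t\rangle}\geq e^{-\langle v_0,x\rangle}$.
In particular, $\P^x(\Ext)\geq e^{-C\|x\|}$.
\end{lemma}

\begin{proof}
By It\^o's formula, $\exp(-\langle v_s,X_s\rangle)$ is a submartingale. For the
second assertion, take the spatially constant solution of $v'=\beta_0v^2-Kv$
with $v_0=2K/\beta_0$, and let $t$ increase to its finite explosion time.
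\end{proof}

\section{Expanding profiles}\label{s:fronts}

This section is deterministic. Let $a<b$, and let $\Psi\colon[a,b]\to\R$ be a
continuous nondecreasing function with
\begin{equation}\label{eq:area}
  \Psi(a)\geq a,\qquad\Psi(b)>b,\qquad
  \int_\theta^b\bigl(\Psi(v)-v\bigr)dv\geq0\quad\text{for all }\theta\in[a,b].
\end{equation}
Write $[v]_a^b:=(v\vee a)\wedge b$. We first construct a one-dimensional front.
The use of symmetry in the proof is the mechanism behind threshold saturation,
cf.~\cite{KRU15,YJNP14}. We need a version with a front of finite width and
with constants which do not depend on the kernel.

\begin{lemma}\label{l:front}
Assume~\eqref{eq:area}. There are $\gamma>0$ and $W\in\N$ with the following
property. Let $\mu$ be a symmetric probability measure on $\Z\cap[-L,L]$ with
$(\Psi(b)-a)\max\mu\leq\gamma/2$. Then there is a nonincreasing function
$\varphi\colon\Z\to[a,b]$ with $\varphi=b$ on $(-\infty,0]$ and $\varphi=a$ on
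$[WL,\infty)$ such that
\begin{equation}\label{eq:sub}
  \mu*\Psi(\varphi)\geq\varphi+3\gamma\qquad\text{on }\{\varphi>a\}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\Psi$ by constants outside $[a,b]$, and let $b':=\Psi(b)$.
By~\eqref{eq:area}, $\int_\theta^{b'}(\Psi(v)-v)dv\geq(b'-b)^2/2$ for
$\theta\in[a,b]$. Thus we can choose $0<\gamma<(b'-b)/4$ such that
\begin{equation}\label{eq:margin}
  \int_\theta^{b'}\bigl(\Psi(v-5\gamma)-v\bigr)dv>0
  \qquad\text{for all }\theta\in[a,b+4\gamma].
\end{equation}
Monotone iteration yields a nonincreasing $\varphi$ with the required values
outside $(0,WL)$ and with
\begin{equation}\label{eq:fix}
  \varphi(k)=\bigl[\mu*\Psi(\varphi)(k)-3\gamma\bigr]_a^b,\qquad0<k<WL .
\end{equation}
The total decrease of $\Psi(\varphi)$ is at most $b'-a$. So if $W$ is large
enough, there is a $k_0$ with $0<k_0\leq WL-2L$ and
$\Psi(\varphi(k_0))-\Psi(\varphi(k_0+2L))\leq\gamma$. We claim that
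$\varphi(k_0)=b$. This proves the lemma, because~\eqref{eq:sub} then follows
for $k>0$ from~\eqref{eq:fix}, and for $k\leq0$ from the case $k=k_0$ by
monotonicity.

Suppose that $\varphi(k_0)<b$. Define $\tilde\varphi(k):=\varphi(k\wedge k_0)$,
$F:=\Psi(\tilde\varphi)$ and $V:=\mu*F$. Both $F$ and $V$ decrease from $b'$ to
$\theta:=\Psi(\varphi(k_0))$, and the steps of $V$ are at most $\gamma$.
For $k\leq k_0+L$ we have $V(k)\leq\mu*\Psi(\varphi)(k)+\gamma$. For
$k\geq k_0+L$, both $V$ and $\tilde\varphi$ are constant. Hence~\eqref{eq:fix}
implies $V\leq\tilde\varphi+4\gamma$ on $\{\tilde\varphi<b\}$. It follows that
$\theta\in[a,b+4\gamma]$ and that $F\geq\Psi(V-4\gamma)$ everywhere.

Since $\mu$ is symmetric, the two sums
\[
  \sum_k\bigl(F(k)+F(k+1)\bigr)\bigl(V(k)-V(k+1)\bigr),\qquad
  \sum_k\bigl(V(k)+V(k+1)\bigr)\bigl(F(k)-F(k+1)\bigr)
\]
are equal. Added together, they telescope to $2(b'^2-\theta^2)$. Therefore
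\[
  \frac{b'^2-\theta^2}{2}\geq\sum_kF(k+1)\bigl(V(k)-V(k+1)\bigr)
  \geq\int_\theta^{b'}\Psi(v-5\gamma)\,dv ,
\]
which contradicts~\eqref{eq:margin}.
\end{proof}

From now on we use the scales
\[
  R:=L^5,\qquad N:=L^7,\qquad J:=L^4 .
\]

\begin{lemma}\label{l:profiles}
Assume~\eqref{eq:area}. There is a $\gamma>0$ such that, if $\omega$ is small
enough, there are functions $\psi_0\leq\dots\leq\psi_N$ from $\Z^d$ to $[a,b]$
with the following properties.
\begin{itemize}
\item[(a)] $m*\Psi(\psi_k)\geq\psi_{k+1}+2\gamma$ on $\{\psi_{k+1}>a\}$ for $k<N$.
\item[(b)] $\psi_0(i)=b$ for $|i|\leq dR$, and $\psi_0(i)=a$ for $|i|>2dR$.
\item[(c)] $\psi_N(i)=b$ for $|i|\leq4dR$, and $\psi_N(i)=a$ for $|i|>5dR$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\Psi(v)$ by $\Psi(v)\wedge(a+C(v-a))$ with $C$ large
preserves~\eqref{eq:area}. So we may assume $\Psi(a)=a$. Take $\gamma$ and $W$
from Lemma~\ref{l:front}, and define the monotone operator
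$Q\psi:=[m*\Psi(\psi)-2\gamma]_a^b$.

Let $e$ be a unit vector. Let $\mu$ be the image of $m$ under the map which
sends $j$ to $e\cdot j$, rounded towards zero. This measure is symmetric with
$\max\mu\leq2\omega$. Take $\varphi$ from Lemma~\ref{l:front}, and let
$\varphi_s(i):=\varphi(\lfloor e\cdot i-s\rfloor)$ for $s\in\R$. With
$k:=\lfloor e\cdot i-s\rfloor$ we have
\[
  m*\Psi(\varphi_s)(i)\geq\mu*\Psi(\varphi)(k+1)\geq\mu*\Psi(\varphi)(k-1)-\gamma .
\]
Thus~\eqref{eq:sub} implies $Q\varphi_s\geq\varphi_{s+1}$.

Let $\chi_\rho$ be equal to $b$ on $\{|i|\leq\rho\}$ and to $a$ elsewhere, and
let $n:=WL+2$. We claim that
\begin{equation}\label{eq:ball}
  Q^n\chi_\rho\geq\chi_{\rho+1}\qquad\text{for }\rho\geq2n^2L^2 .
\end{equation}
Fix $i$ with $|i|\leq\rho+1$. The value $Q^n\psi(i)$ only depends on the values
$\psi(j)$ with $|j-i|\leq nL$. This settles the case $|i|<n^2L^2$. Otherwise
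let $e:=i/|i|$ and $s:=|i|-n$. If $|j-i|\leq nL$ and $\varphi_s(j)>a$, then
$e\cdot(j-i)<-2$, and therefore
$|j|^2\leq|i|^2-4|i|+n^2L^2\leq(|i|-1)^2\leq\rho^2$. Hence
$Q^n\chi_\rho(i)\geq Q^n\varphi_s(i)\geq\varphi_{s+n}(i)=b$, which
proves~\eqref{eq:ball}.

For small $\omega$ we have $R\geq2n^2L^2$ and $N\geq N_0:=3dRn$. For $k=qn+l$
with $0\leq l<n$, let $\chi^{(k)}:=Q^l\chi_{dR+q}$. By~\eqref{eq:ball},
$\chi^{(k+1)}\leq Q\chi^{(k)}$ and $\chi^{(0)}\leq\chi^{(n)}$. So the functions
$\tilde\psi_k:=\max_{k'<k+n}\chi^{(k')}$ satisfy
$\tilde\psi_k\leq\tilde\psi_{k+1}\leq Q\tilde\psi_k$. Then
$\psi_k:=\tilde\psi_{k\wedge N_0}$ satisfies~(a). Properties~(b) and~(c) hold
because one application of $Q$ enlarges the set $\{\psi>a\}$ by at most $L$.
\end{proof}

\section{Two percolation lemmas}\label{s:percolation}

We refer to the points $(z,n)\in\Z^d\times\Z$ as \emph{blocks}. Let $\Fail$ be
a set of blocks, which we call \emph{failed}. A nonempty finite set $A$ of
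blocks is \emph{dense} if it is connected by steps of maximum norm at most $2$
and if $|A\cap\Fail|\geq|A|/9$. The \emph{shadow} $\Sh$ of $\Fail$ is the union
of all dense sets. Note that $\Fail\subset\Sh$. The first lemma is a variant of
the contour argument for oriented percolation, cf.~\cite{D84}.

\begin{lemma}\label{l:path}
Let $(z,n),(z',n')\notin\Sh$ with $|z'-z|_\infty\leq n'-n$. Then there are
blocks $(z_k,k)\notin\Fail$, $n\leq k\leq n'$, with $z_n=z$, $z_{n'}=z'$ and
$|z_{k+1}-z_k|_\infty\leq2$.
\end{lemma}

\begin{proof}
Let the two blocks be $(0,0)$ and $(z,n)$. Choose $\pi_0=0,\pi_1,\dots,\pi_n=z$
with $|\pi_{k+1}-\pi_k|_\infty\leq1$. For integers $s\geq0$ and
$0\leq k\leq n$, identify the planar site $(s,k)$ with the block
$(\pi_k+se_1,k)$, where $e_1$ is the first unit vector. Let $\mathcal C$ be the
set of sites which can be reached from $(0,0)$ by steps $(-1,1)$, $(0,1)$,
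$(1,1)$ through sites which have not failed. Looking for a contradiction,
suppose that $(0,n)\notin\mathcal C$.

Put a closed unit square around each site of $\mathcal C$. Start at
$(-\frac12,-\frac12)$ and walk along the boundary of the union, keeping it on
the right. Turn left where two squares meet only in a corner. Stop upon
reaching height $n+\frac12$ or upon returning to height $-\frac12$. Keep only
the part of the walk after its last step on the line $s=-\frac12$. This part
begins with a step to the east, and it has at least as many steps to the east
as to the west.

Every step to the east has a failed site directly above it. Consider a step to
the north along $(s,k)\in\mathcal C$, other than the final step. Either
$(s-1,k+1)$ has failed, or it belongs to $\mathcal C$ and the next step is to
the west. Likewise, for a step to the south along $(s,k)\in\mathcal C$, either
$(s+1,k+1)$ has failed, or the previous step was to the west. Let $f\geq1$ be
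the number of failed sites found in this way. The numbers of steps to the east,
west, north and south are at most $f$, $f$, $2f+1$ and $2f$, respectively.

Let $A$ consist of these $f$ failed sites and of the at most $7f$ sites of
$\mathcal C$ along the walk. If the walk ends at height $-\frac12$, then
$(0,0)\in A$. Otherwise it ends next to a site $(s,n)\in\mathcal C$ with
$s\leq f$, and we add $(0,n),\dots,(s-1,n)$ to $A$. In both cases $A$ is dense
and contains one of the two given blocks. This is a contradiction.
\end{proof}

For $n\geq2$, let $\ell:=\lfloor\sqrt n\rfloor$. A \emph{route} ending at time
$n$ is a sequence $y_{n-\ell},\dots,y_n$ in $\Z^d$ with $|y_n|_\infty\leq n$
and $|y_{k+1}-y_k|_\infty\leq1$. There are $(2n+1)^d3^{d\ell}$ such routes.
The route \emph{meets} $\Sh$ at time $k\in[n-\ell,n)$ if $\Sh$ contains a block
$(z,k)$ with $|z-Jy_{k+1}|_\infty\leq J$.

\begin{lemma}\label{l:routes}
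Let $\Fail$ be random with
\begin{equation}\label{eq:product}
  \P(S\subset\Fail)\leq p^{|S|}\qquad\text{for all finite sets }S .
\end{equation}
For every $\varrho>0$ there is a $p_0(\varrho,d)>0$ such that the following
holds if $J^dp^{1/9}\leq p_0$.
\begin{itemize}
\item[(a)] Each block lies in $\Sh$ with probability at most
$Cp^{1/9}\leq1/8$, and it almost surely lies in only finitely many dense sets.
\item[(b)] Almost surely, only finitely many routes meet $\Sh$ at more than
$\varrho\ell$ times.
\end{itemize}
\end{lemma}

\begin{proof}
At most $C^s$ connected sets of size $s$ contain a given block. Given disjoint
sets of total size $s$ are all dense with probability at most $(2p^{1/9})^s$.
This proves~(a).

Suppose that a given route meets $\Sh$ at more than $\varrho\ell$ times. For
each such time $k$, choose a dense set $A_k$ which witnesses this. Its time
coordinates lie in $[k-2|A_k|,k+2|A_k|]$. By Vitali's covering lemma, there is a
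disjoint subfamily of these intervals whose threefold enlargements cover all of
them. The corresponding sets $A_k$ are disjoint and have total size at least
$\varrho\ell/13$. For every $H\geq1$, the probability that such a family exists
is at most
\[
  H^{-\varrho\ell/13}\Bigl(1+(2J+1)^d\sum_{s\geq1}\bigl(2CHp^{1/9}\bigr)^s\Bigr)^\ell .
\]
Choose first $H$ and then $p_0$ such that this is at most $(3^de)^{-\ell}$.
Assertion~(b) now follows from the Borel--Cantelli lemma.
\end{proof}

\section{The block construction}\label{s:blocks}

We call $b>0$ a \emph{lower level} if $\Phi(b)>b$ and $U\leq U(b)$ on $[0,b]$.
We call it an \emph{upper level} if $\Phi(b)<b$ and $U\leq U(b)$ on
$[b,\infty)$. If the smallest maximizer of $U$ is positive, then there are
lower levels arbitrarily close to it. Indeed, the running maximum of $U$ is
Lipschitz continuous and is not constant on any left neighbourhood of this
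maximizer, and every point at which its derivative is positive is a lower
level. In the same way, there are upper levels arbitrarily close to the largest
maximizer. Lower levels lie below, and upper levels above, all maximizers.

Given a lower level $b^-$, apply Lemma~\ref{l:profiles} to $\Phi$ on $[0,b^-]$
and denote the profiles by $\psi_k^-$. Given an upper level $b^+$, choose
$\Theta>\Theta_0\vee b^+$ with $\Phi(\Theta)\leq\Theta$. Apply
Lemma~\ref{l:profiles} to $v\mapsto-\Phi(-v)$ on $[-\Theta,-b^+]$ and change
signs. This yields profiles $\psi^+_0\geq\dots\geq\psi^+_N$ with values in
$[b^+,\Theta]$. We have
\begin{equation}\label{eq:psipm}
\begin{split}
  m*\Phi(\psi^-_k)&\geq\psi^-_{k+1}+2\gamma\quad\text{on }\{\psi^-_{k+1}>0\},\\
  m*\Phi(\psi^+_k)&\leq\psi^+_{k+1}-2\gamma\quad\text{on }\{\psi^+_{k+1}<\Theta\}
\end{split}
\end{equation}
for all sufficiently small $\gamma>0$. Fix such a $\gamma$, take $\tau$ and
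$\delta$ from Lemma~\ref{l:Ypm} for the range of values of the profiles, and
let $T:=N\tau$. Statements with a minus sign only require a lower level, and
statements with a plus sign only require an upper level. Constants may now
depend on the levels and on $\gamma$.

Let $\Fail^-$ be the set of blocks $(z,n)$, $n\geq1$, such that
\[
  \sum_jm(j-i)\,Y^-_{\psi_k^-(j)}(Rz+j,s)<m*\Phi(\psi_k^-)(i)-\gamma
\]
for some $k<N$, some $|i|\leq5dR$ and some $s\in\delta\Z\cap[nT,(n+1)T]$.
Let $\Fail^+$ be the set of blocks $(z,n)$, $n\geq1$, such that either
\[
  \sum_jm(j-i)\,Y^+_{\psi_k^+(j)}(Rz+j,s)>m*\Phi(\psi_k^+)(i)+\gamma
\]
for some such $k,i,s$, or $\Ib_t(Rz+i)>\Theta$ for some $|i|\leq6dR$ and some
$t\in[nT-\tau,(n+1)T]$. Denote the shadows by $\Sh^-$ and $\Sh^+$.

\begin{lemma}\label{l:fail}
If $\eps$ is small and $m$ is $\eps$-wide, then $\Fail^-$ and $\Fail^+$
satisfy~\eqref{eq:product} with $p=L^{-c/\eps}$.
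\end{lemma}

\begin{proof}
Every finite set $S$ of blocks has a subset $S'$ with $|S'|\geq c|S|$ whose
elements are congruent modulo $13d$ in each space coordinate and modulo $3$ in
time. For different blocks of $S'$, the conditions involving $Y^\pm$ depend on
independent Brownian increments. By Lemma~\ref{l:Ypm},
inequality~\eqref{eq:bernstein} and a union bound over $k,i,s$, each of them
has probability at most $L^Ce^{-c/\omega}$.

Suppose that $k$ given blocks of $S'$ fail because $\Ib$ exceeds $\Theta$. For
each of them choose a site and an integer $t$ such that this happens at that
site during $[t+1,t+2]$. There are at most $L^{Ck}$ choices. Sites with the
same $t$ are at distance at least $L$ from each other in the maximum norm. For
at least $k/2$ of the blocks, the integers $t$ have the same parity. Successive
conditioning and Lemma~\ref{l:apriori} bound the probability of each choice by
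$e^{-ck/\omega}$.

If all blocks of $S'$ fail, then half of them fail for the same reason. The
assertion follows from $e^{-c/\omega}\leq L^{-c/\eps}$.
\end{proof}

Consequently, Lemma~\ref{l:routes} applies with any prescribed $\varrho$ once
$\eps$ is small enough. We assume this from now on.

Call the block $(z,n)$, $n\geq1$, \emph{low} if $I_t(Rz+i)<b^-$ for some
$|i|\leq dR$ and some $t\in[nT-\tau,(n+1)T]$. Call it \emph{high} if
$\Ib_t(Rz+i)>b^+$ for some such $i$ and $t$. Define the cone
$\mathcal K:=\{(z,n)\colon|z|_\infty\leq n-1\}$.

\begin{lemma}\label{l:spread}
If $I_t(i)\geq b^-$ for all $|i|\leq2dR$ and $t\in[T-\tau,T]$, and if
$(0,1)\notin\Sh^-$, then every low block in $\mathcal K$ lies in $\Sh^-$.
If $\Ib_t(i)\leq b^+$ for all these $i$ and $t$, and if $(0,1)\notin\Sh^+$,
then every high block in $\mathcal K$ lies in $\Sh^+$.
\end{lemma}

\begin{proof}
Call $(z,n)$ \emph{prepared} if $I_t(Rz+i)\geq\psi_0^-(i)$ for all
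$|i|\leq2dR$ and $t\in[nT-\tau,nT]$. Let $(z,n)\notin\Fail^-$ be prepared, say
with $z=0$, and let $t_k:=nT+k\tau$. We show by induction that
$I\geq\psi_k^-$ on $[t_k-\tau,t_k]$ for all $k\leq N$.

Suppose that this holds for some $k<N$. Let $t'\in[t_k,t_{k+1}]$ be maximal
such that $I\geq\psi_k^-$ on $[t_k-\tau,t']$. For $t\in[t_k,t']$, we infer
from~\eqref{eq:sandwich}, the definition of $\Fail^-$ and~\eqref{eq:psipm} that
\[
  I_t\geq m*\Phi(\psi_k^-)-\gamma\geq\psi_{k+1}^-+\gamma\geq\psi_k^-+\gamma
  \qquad\text{on }\{\psi_{k+1}^->0\}.
\]
This set is finite, and $\psi_k^-$ vanishes outside it. Continuity of paths
forces $t'=t_{k+1}$, which completes the induction.

By~(b) and~(c) of Lemma~\ref{l:profiles}, the block $(z,n)$ is not low, and all
$(z',n+1)$ with $|z'-z|_\infty\leq2$ are prepared. The first assertion now
follows from Lemma~\ref{l:path}. The second assertion is proved in the same way
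with reversed inequalities. At the sites $|i|\leq6dR$ with
$\psi^+_k(i)=\Theta$, the required bound $\Ib\leq\psi_k^+$ holds by definition
of $\Fail^+$.
\end{proof}

It remains to create the initial region of Lemma~\ref{l:spread}. Let $G$ be the
event that, in some translate of $\mathcal K$, all but finitely many low blocks
lie in $\Sh^-$.

\begin{lemma}\label{l:lower}
If $x\neq0$, then $\inf_{n\geq1}\P^x\bigl((0,n)\text{ is not low}\bigr)>0$.
Furthermore, $\P^x(G\cup\Ext)=1$ for every initial state $x$.
\end{lemma}

\begin{proof}
Let $x\neq0$. Choose a finite set $\Lambda\supset\{|j|\leq3dR\}$ which contains
a populated island and which is connected by steps in the support of $m$. For
$H>0$, let $B'_t(j):=B_t(j)-H(t\wedge T)\mathbf 1_{j\in\Lambda}$. By the
Cameron--Martin theorem, the $B'(j)$ are independent Brownian motions under a
measure $\P'$ which is equivalent to $\P^x$. In terms of $B'$,
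equation~\eqref{eq:X} has the additional drift $H\sqrt{2g(X_t(j))}$ on
$\Lambda\times[0,T]$. Define $\Fail'$ and $\Sh'$ like $\Fail^-$ and $\Sh^-$,
but with $B'$. As the additional drift is nonnegative, Lemmas~\ref{l:fail}
and~\ref{l:spread} hold under $\P'$ for $\Fail'$ and $\Sh'$.

As $H\to\infty$, the drift tends to infinity uniformly on compact subsets of
$(0,\infty)$, whereas the diffusion coefficient is unchanged. So an island of
$\Lambda$ which has reached a fixed positive size exceeds $b^-$ within an
arbitrarily short time, and stays above $b^-$ until time $T$, with probability
tending to one. The inputs of its neighbours are then bounded below. By
comparison, they reach a small positive size within a short time with high
probability, uniformly in $H$. After finitely many such steps we see that, for
large $H$, we have $X\geq b^-$ on $\Lambda\times[1,T]$ with $\P'$-probability
at least $3/4$.

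By Lemmas~\ref{l:routes}(a) and~\ref{l:spread}, the block $(0,n)$ is not low
with $\P'$-probability at least $1/2$. The first assertion follows from
absolute continuity. Moreover, $\Fail'$ and $\Fail^-$ differ in only finitely
many blocks. By Lemma~\ref{l:routes}(a), so do their shadows. Therefore
$\P'(G)\geq1/2$, and hence $\P^x(G)>0$.

In the rest of the proof, lower bounds may depend on $m$. The probability
$\P^x(G)$ is nondecreasing in $x$ and invariant under translations by $R\Z^d$.
Thus it is bounded below on $\{x\colon x(j)\geq1/2\text{ for some }j\}$.
Now let $\|x\|\geq1$. The islands dominate independent copies of
$Y^{0,x(j)}$. The scale function of this diffusion has a derivative which is
bounded above and below on $[0,1]$. So the $j$-th copy visits $[1,\infty)$ with
probability at least $c(x(j)\wedge1)$. It then stays above $1/2$ for time $T$
with probability bounded below. By the Markov property at multiples of $T$,
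the probability $\P^x(G)$ is bounded below on $\{\|x\|\geq1\}$. On
$\{\|x\|\leq1\}$, Lemma~\ref{l:laplace} bounds $\P^x(\Ext)$ from below. Hence
$\P^x(G\cup\Ext\,|\,\F_{nT})$ is bounded below, uniformly in $n$, and L\'evy's
zero-one law finishes the proof.
\end{proof}

\begin{lemma}\label{l:upper}
Almost surely, for every $a<\infty$, all but finitely many high blocks $(z,n)$
with $|z|\leq an$ lie in $\Sh^+$.
\end{lemma}

\begin{proof}
We change the measure as in the preceding proof, now with the additional drift
$-H\sqrt{2g(\Xb_t(j))}$ for $|j|\leq3dR$ and $t\in[2,T]$. This drift is
nonpositive, so Lemma~\ref{l:apriori} and the upper parts of
Lemmas~\ref{l:fail} and~\ref{l:spread} remain valid. By Lemma~\ref{l:apriori},
the maximal input of these islands during $[2,T]$ is tight, uniformly in $H$.
The law of $\Xb_2$ does not depend on $H$. For large $H$, it follows that
$\Xb_t(j)\leq b^+$ for all $|j|\leq3dR$ and $t\in[3,T]$ with
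$\P'$-probability at least $3/4$.

As before, we conclude that with positive $\P$-probability all but finitely
many high blocks of $\mathcal K$ lie in $\Sh^+$. For $z_0\in\Z^d$, let $G(z_0)$
be the event that all high blocks $(z,n)\in\mathcal K+(z_0,0)$ with
$n\geq n_0$ lie in $\Sh^+$. For a suitable $n_0$ it has positive probability.
These events are translates of one function of independent Brownian motions,
so they form a stationary ergodic field. By the ergodic theorem, almost surely
for all large $n$, every $z$ with $|z|\leq an$ is within distance $n-1$ of a
point $z_0$ for which $G(z_0)$ occurs.
\end{proof}

\section{Contraction}\label{s:contraction}

In this section $U$ has a unique maximizer $\theta_*\geq0$, and
$\eta:=(1-\Phi'(\theta_*))/6$ is positive. We study the difference
$D:=\Xb-X\geq0$. If $\theta_*>0$, then $X$ starts in an arbitrary state. If
$\theta_*=0$, then we take $X\equiv0$, $b^-:=0$ and $\Sh^-:=\emptyset$, so that
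no block is low.

Let $u:=u_{\theta_*}$ be the function of Lemma~\ref{l:u}. Enlarge $K$ so that
it bounds $u$ and the Lipschitz constant of $u$. Choose the levels $b^\pm$ and
then $\gamma$ such that
\begin{equation}\label{eq:levels}
  K|b^\pm-\theta_*|\leq\eta,\qquad
  2K\bigl(\Phi(b^+)-\Phi(b^-)+\gamma\bigr)\leq\eta/2 .
\end{equation}
For $y\in\Z^d$, let $\Lambda_y:=\{i\colon|i-JRy|_\infty\leq JR\}$. We call
$(y,k)$ \emph{calm} if
\begin{equation}\label{eq:calm}
  K|I_t(i)-\theta_*|\leq\eta\qquad\text{and}\qquad m*u(\Xb_t)(i)\leq1-5\eta
\end{equation}
for all $i\in\Lambda_y$ and $t\in[kT,(k+1)T]$.

\begin{lemma}\label{l:calm}
There is a random set $\Fail^0$ of blocks which satisfies the conclusion of
Lemma~\ref{l:fail} and has the following property. If no block $(z,k)$ with
$|z-Jy|_\infty\leq J$ is low, is high or lies in $\Fail^0$, then $(y,k)$ is
calm.
\end{lemma}

\begin{proof}
Define $\xi:=u(Y^-_{b^-})+K(Y^+_{b^+}-Y^-_{b^-})$. Run a stationary diffusion
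with input $\theta_*$ with the same Brownian motion. Its value $Y^*$ at time
$\tau-1$ has law $\Gamma_{\theta_*}$ and lies in $[Y^-_{b^-},Y^+_{b^+}]$. By
Lemma~\ref{l:u}, Lemma~\ref{l:Ypm} and~\eqref{eq:levels},
\[
  \E\xi\leq\E u(Y^*)+2K\,\E\bigl(Y^+_{b^+}-Y^-_{b^-}\bigr)\leq\Phi'(\theta_*)+\eta/2 .
\]
Let $\xi(j,s)$ be the copy of $\xi$ built from the variables
$Y^\pm_{b^\pm}(j,s)$. Let $\Fail^0$ be the set of all $(z,k)$, $k\geq1$, such
that $\sum_jm(j-i)\xi(j,s)>\Phi'(\theta_*)+\eta=1-5\eta$ for some
$|i-Rz|_\infty\leq R/2$ and some $s\in\delta\Z\cap[kT,(k+1)T]$. The first
paragraph of the proof of Lemma~\ref{l:fail} applies to $\Fail^0$.

Every $i\in\Lambda_y$ satisfies $|i-Rz|_\infty\leq R/2$ for some $z$ with
$|z-Jy|_\infty\leq J$. If $(z,k)$ is neither low nor high, then
$b^-\leq I(j)\leq\Ib(j)\leq b^+$ during $[kT-\tau,(k+1)T]$ for all
$|j-i|\leq L$. This gives the first inequality in~\eqref{eq:calm}.
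By~\eqref{eq:sandwich}, it also gives $u(\Xb_t(j))\leq\xi(j,s)$ for
$t\in[s,s+\delta]$, and hence the second inequality.
\end{proof}

Let $C_1:=K+1$, $c_1:=\eta/C_1$ and $\kappa:=\eta/(2dL)$. For small $\eps$ we
have $\kappa JR\geq3C_1T$. The weights $\phi_y(i):=\exp(-\kappa|i-JRy|_1)$
satisfy $\phi_y(i)\leq(1+\eta)\phi_y(j)$ whenever $|i-j|\leq L$. Define
\[
  M_y(t):=\sum_i\phi_y(i)D_t(i),\qquad S_y(t):=\sum_{|y'-y|_\infty\leq1}M_{y'}(t).
\]
The expectation of $M_y(t)$ is bounded uniformly in $y$ and in $t\geq1$. For
every $i\notin\Lambda_y$, there is a neighbour $y'$ of $y$ with
$\phi_y(i)=e^{-\kappa JR}\phi_{y'}(i)$. Therefore
\begin{equation}\label{eq:tail}
  \sum_{i\notin\Lambda_y}\phi_y(i)D_t(i)\leq e^{-3C_1T}S_y(t).
\end{equation}

\begin{lemma}\label{l:step}
For all $0<s\leq t$, $k\geq1$ and $y\in\Z^d$,
\begin{align}
  \E\bigl[M_y(t)\bigm|\F_s\bigr]&\leq e^{C_1(t-s)}M_y(s),\label{eq:crude}\\
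  \E\bigl[M_y((k+1)T)\,\mathbf 1_{(y,k)\text{ is calm}}\bigm|\F_{kT}\bigr]
  &\leq Ce^{-c_1T}S_y(kT).\label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
The drift of $D$ is at most $m*D-D+KD$. So the drift of $M_y$ is at most
$(\eta+K)M_y$, which implies~\eqref{eq:crude}.

Let $\zeta:=\eta/K$, $w(x):=\int_0^x(u(v)+\zeta)dv$ and $\Delta:=w(\Xb)-w(X)$.
Then $\zeta D\leq\Delta\leq C_1D$. Since $w'$ is Lipschitz continuous, It\^o's
formula applies. By~\eqref{eq:poisson} and $\Phi(\theta_*)=\theta_*$, the drift
of $w(X)$ is
\[
  \theta_*-X+u(X)(I-\theta_*)+\zeta\bigl(I-X+h(X)\bigr).
\]
Hence the drift of $\Delta$ is
\[
  -D+u(\Xb)\,m*D+\bigl(u(\Xb)-u(X)\bigr)(I-\theta_*)
  +\zeta\bigl(m*D-D+h(\Xb)-h(X)\bigr).
\]
Under the first inequality in~\eqref{eq:calm}, this is at most
$-(1-2\eta)D+(u(\Xb)+\eta)\,m*D$. Under the second inequality, we have for
$j\in\Lambda_y$ that
\[
  \sum_i\phi_y(i)\bigl(u(\Xb(i))+\eta\bigr)m(i-j)
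  \leq(1+\eta)(1-4\eta)\phi_y(j)\leq(1-3\eta)\phi_y(j).
\]
For $j\notin\Lambda_y$, the left-hand side is at most $2C_1\phi_y(j)$.

Let $V:=\sum_{i\in\Lambda_y}\phi_y(i)\Delta(i)$. As long as~\eqref{eq:calm}
holds on $\Lambda_y$, the drift of $V$ is therefore at most
\[
  -\eta\sum_{j\in\Lambda_y}\phi_y(j)D(j)+2C_1\sum_{j\notin\Lambda_y}\phi_y(j)D(j)
  \leq-c_1V+2C_1e^{-3C_1T}S_y .
\]
Stop the process $e^{c_1(t-kT)}V_t$, $t\geq kT$, when~\eqref{eq:calm} is first
violated on $\Lambda_y$. Using~\eqref{eq:crude}, we obtain
\[
  e^{c_1T}\,\E\bigl[V_{(k+1)T}\mathbf 1_{(y,k)\text{ is calm}}\bigm|\F_{kT}\bigr]
  \leq V_{kT}+2C_1Te^{-C_1T}S_y(kT)\leq CS_y(kT).
\]
Finally, $M_y\leq V/\zeta+e^{-3C_1T}S_y$ by~\eqref{eq:tail}. Together
with~\eqref{eq:crude}, this proves~\eqref{eq:fine}.
\end{proof}

The difference may grow in regions which are not calm. The next lemma shows
that no route spends enough time there for this to matter.

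\begin{lemma}\label{l:decay}
Let $\eps$ be small enough. If $\theta_*=0$, then
$\sum_{|y|_\infty\leq n}M_y(nT)\to0$ almost surely as $n\to\infty$. If
$\theta_*>0$, then $M_0(nT)\to0$ almost surely on $G$.
\end{lemma}

\begin{proof}
Let $a(y,k):=e^{-c_1T}$ if $(y,k)$ is calm, and $a(y,k):=e^{C_1T}$ otherwise.
Define $\rho(y,k)$ by
\[
  M_y((k+1)T)=\rho(y,k)\,a(y,k)\,S_y(kT),
\]
with $\rho(y,k):=0$ if $S_y(kT)=0$. This variable is
$\F_{(k+1)T}$-measurable. By Lemma~\ref{l:step},
$\E[\rho(y,k)\,|\,\F_{kT}]\leq C_2$ for a constant $C_2$ which does not depend
on $m$. Along a fixed route, the product $\prod_{k}\rho(y_{k+1},k)$ thus has
expectation at most $C_2^\ell$. We apply Markov's inequality and the
Borel--Cantelli lemma. Almost surely, for all large $n$, every route ending at
time $n$ satisfies
\begin{equation}\label{eq:BC}
  \prod_{k=n-\ell}^{n-1}\rho(y_{k+1},k)\leq(3^deC_2)^\ell
  \qquad\text{and}\qquad M_{y_{n-\ell}}((n-\ell)T)\leq n^{d+2}.
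\end{equation}
For the second bound, note that $y_{n-\ell}$ takes only $O(n^d)$ values.

Apply Lemma~\ref{l:routes} with $\varrho:=c_1/(12C_1)$ to $\Fail^-$, $\Fail^+$
and $\Fail^0$. If $\theta_*=0$, consider all routes. If $\theta_*>0$, work on
$G$ and consider the routes with $y_n=0$. For large $n$, the blocks attached to
the latter routes lie in any given translate of $\mathcal K$. In both cases,
Lemmas~\ref{l:upper} and~\ref{l:calm} show that, for large $n$, the pair
$(y_{k+1},k)$ is calm unless the route meets one of the three shadows at time
$k$. This leaves at most $3\varrho\ell$ exceptions, so that
\begin{equation}\label{eq:gain}
  \prod_{k=n-\ell}^{n-1}a(y_{k+1},k)\leq e^{-c_1T\ell/2}.
\end{equation}

Given $y_n$, construct a route backwards in time by letting $y_k$ be a
maximizer of $M_{y'}(kT)$ over $|y'-y_{k+1}|_\infty\leq1$. Then
$S_{y_{k+1}}(kT)\leq3^dM_{y_k}(kT)$. From~\eqref{eq:BC} and~\eqref{eq:gain} we
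conclude
\[
  M_{y_n}(nT)\leq\bigl(9^deC_2\,e^{-c_1T/2}\bigr)^\ell n^{d+2}\leq e^{-\ell}n^{d+2},
\]
because $T\geq L$ is large. As $\ell=\lfloor\sqrt n\rfloor$, both assertions
follow.
\end{proof}

\section{Proof of Theorem~\ref{t:criterion}, Theorem~\ref{t:complete} and of
Corollary~\ref{c:threshold}}\label{s:proofs}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{t:criterion}}]
In case~(i) there is a lower level $b^-$. By Lemma~\ref{l:lower},
$\P^x(I_{nT}(0)\geq b^-)$ is bounded away from zero for every $x\neq0$. This
implies $\P^x(\Ext)<1$. Since $\Xb\geq X$, it also implies
$\bar\nu\neq\delta_0$.

In case~(ii), Lemma~\ref{l:decay} applies with $\theta_*=0$ and $D=\Xb$. The
function $\sum_{|y|_\infty\leq n}\phi_y$ is bounded below on
$\{|i|_1\leq nJR\}$, uniformly in $n$. Hence
\begin{equation}\label{eq:inside}
  \sum_{|i|_1\leq nJR}\Xb_{nT}(i)\longrightarrow0\qquad\text{almost surely}.
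\end{equation}
In particular $\bar\nu=\delta_0$. Now let $X$ start in a state $x$ with
$\|x\|<\infty$. For the mass further out, consider
\[
  v_t(i):=\min\Bigl\{1\vee\frac K{\beta_0},\
  \exp\bigl(C_1(nT-t)+\kappa(|i|_1-nJR)\bigr)\Bigr\},\qquad t\leq nT .
\]
Both functions in the minimum satisfy the differential inequality of
Lemma~\ref{l:laplace}, and therefore so does $v$. We have $v_{nT}\geq1$ on
$\{|i|_1>nJR\}$. Furthermore, $v_0(i)\leq C\wedge\exp(\kappa|i|_1-2C_1nT)$, so
that $\langle v_0,x\rangle\to0$ as $n\to\infty$ by dominated convergence.
By Lemma~\ref{l:laplace}, $\sum_{|i|_1>nJR}X_{nT}(i)\to0$ in probability.
Together with~\eqref{eq:inside}, this shows $\|X_{nT}\|\to0$ in probability.
Applying Lemma~\ref{l:laplace} once more, we arrive at
$\P^x(\Ext)\geq\E^x\exp(-C\|X_{nT}\|)\to1$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{t:complete}}]
By Lemmas~\ref{l:lower} and~\ref{l:decay}, $M_0(nT)\to0$ almost surely on
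$\Ext^c$. Inequality~\eqref{eq:crude} covers the times between multiples of
$T$. So $D_t(i)\mathbf 1_{\Ext^c}\to0$ in probability as $t\to\infty$, for
every $i$. If $F$ is a bounded Lipschitz function of finitely many coordinates,
then
\[
  \E^xF(X_t)=F(0)\P^x(\Ext)+\E^x\bigl[F(\Xb_t)\mathbf 1_{\Ext^c}\bigr]+o(1).
\]
Let $\Xb^s$ be the maximal process started at time $s$. It dominates $\Xb$ and
is independent of $\F_s$. Since $\E\Xb_t(i)$ converges as $t\to\infty$, we have
$\E[\Xb^s_t(i)-\Xb_t(i)]\to0$. Consequently,
$\E^x[F(\Xb_t)\mathbf 1_A]\to\P^x(A)\int F\,d\bar\nu$ for every $A\in\F_s$.
By approximation, this also holds for $A=\Ext^c$, which
proves~\eqref{eq:complete}.

For the second assertion, fix levels $b^\pm$ close to $\theta_*$ and a small
$\gamma$. Start $X$ in $x\equiv1$. Then $\P^x(\Ext)=0$, because $X$ dominates
infinitely many independent copies of $Y^{0,1}$. By
Lemmas~\ref{l:routes}(a), \ref{l:fail}, \ref{l:lower} and~\ref{l:upper}, every
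$\eps$-wide kernel with small $\eps$ satisfies
\[
  \limsup_{n\to\infty}\P^x\bigl((0,n)\text{ is low or high}\bigr)\leq CL^{-c/\eps}.
\]
If $(0,n)$ is neither low nor high, then~\eqref{eq:sandwich} places
$\Xb_{nT}(j)$ in the interval $[Y^-_{b^-}(j,nT),Y^+_{b^+}(j,nT)]$ for all
$|j|\leq dR$. As in the proof of Lemma~\ref{l:calm}, these intervals contain
independent random variables with law $\Gamma_{\theta_*}$. Their expected
length is at most $\Phi(b^+)-\Phi(b^-)+\gamma$. Let $n\to\infty$, then
$\eps\to0$, and finally $\gamma\to0$ and $b^\pm\to\theta_*$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Corollary~\ref{c:threshold}}]
The parameter $\lambda$ multiplies the density in~\eqref{eq:Gamma} by
$\exp(\lambda\int_1^y\beta(x)^{-1}dx)$. Therefore $\Phi_\lambda(\theta)$ and
$U_\lambda(\theta)$ are strictly increasing in $\lambda$ for $\theta>0$. The
integral $\Phi_\lambda'(0)$ in~\eqref{eq:VIM} is strictly increasing as well
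and tends to infinity with $\lambda$. So $\max U_\lambda>0$ for large
$\lambda$. If $\lambda<-\sup r$, then $\Phi_\lambda(\theta)<\theta$ for all
$\theta>0$ by Lemma~\ref{l:u}. Hence $\lambda_*$ is finite, and part~(i) of
Theorem~\ref{t:criterion} applies for $\lambda>\lambda_*$.

If $\lambda<\lambda'<\lambda_*$, then $U_{\lambda'}\leq0$, which forces
$\Phi_{\lambda'}'(0)\leq1$. Strict monotonicity gives $U_\lambda<0$ on
$(0,\infty)$ and $\Phi'_\lambda(0)<1$, so part~(ii) applies. The convergence of
the critical values follows by using Theorem~\ref{t:criterion} at parameters
arbitrarily close to $\lambda_*$ on either side.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BD07} M. Birkner and A. Depperschmidt.
Survival and complete convergence for a spatial branching system with local
regulation. \emph{Ann. Appl. Probab.} 17 (2007), 1777--1807.

\bibitem{D84} R. Durrett.
Oriented percolation in two dimensions.
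\emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{DN94} R. Durrett and C. Neuhauser.
Particle systems and reaction-diffusion equations.
\emph{Ann. Probab.} 22 (1994), 289--333.

\bibitem{E04} A. M. Etheridge.
Survival and extinction in a locally regulated population.
\emph{Ann. Appl. Probab.} 14 (2004), 188--214.

\bibitem{FL15} E. Foxall and N. Lanchier.
Survival and extinction results for a patch model with sexual reproduction.
arXiv:1504.01409.

\bibitem{H09} M. Hutzenthaler.
The Virgin Island Model.
\emph{Electron. J. Probab.} 14 (2009), 1117--1161.

\bibitem{H12} M. Hutzenthaler.
Interacting diffusions and trees of excursions: convergence and comparison.
\emph{Electron. J. Probab.} 17 (2012). arXiv:1104.1060.

\bibitem{HW07} M. Hutzenthaler and A. Wakolbinger.
Ergodic behavior of locally regulated branching populations.
\emph{Ann. Appl. Probab.} 17 (2007), 474--501.

\bibitem{IW} N. Ikeda and S. Watanabe.
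\emph{Stochastic Differential Equations and Diffusion Processes.}
North-Holland, 1981.

\bibitem{KRU15} S. Kudekar, T. Richardson and R. Urbanke.
Wave-like solutions of general 1-D spatially coupled systems.
\emph{IEEE Trans. Inform. Theory} 61 (2015).

\bibitem{LP66} J. L. Lebowitz and O. Penrose.
Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor
transition. \emph{J. Math. Phys.} 7 (1966), 98--113.

\bibitem{N94} C. Neuhauser.
A long range sexual reproduction process.
\emph{Stochastic Process. Appl.} 53 (1994), 193--220.

\bibitem{WKN02} M.-H. Wang, M. Kot and M. G. Neubert.
Integrodifference equations, Allee effects, and invasions.
\emph{J. Math. Biol.} 44 (2002), 150--168.

\bibitem{YJNP14} A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister.
A simple proof of Maxwell saturation for coupled scalar recursions.
\emph{IEEE Trans. Inform. Theory} 60 (2014). arXiv:1309.7910.

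\end{thebibliography}

\end{document}
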